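# Power control is within a factor ln K of optimal under finite-precision CSIT

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a Gaussian network with $K$ single-antenna users, any number of fully cooperating transmit antennas, arbitrary link strengths, and finite-precision channel state information at the transmitters (CSIT). We prove that its sum generalized degrees of freedom (GDoF) is at most $1+\frac12+\dots+\frac1K$ times the value achieved by link selection, power control and treating interference as noise. The worst-case ratio is $(1+o(1))\ln K$. A logarithmic bound was previously known only in a restricted weak-interference regime.

We also answer El Gamal's question on locally connected networks, where each transmitter reaches $L+1$ consecutive users. Cooperation increases the per-user degrees of freedom if and only if $L\ge3$, and it changes their order from $1/L$ to $(\log L)/L$. Finally, we show that coherence time can change the sum degrees of freedom by a factor $K^{1-o(1)}$.

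## 1. Model

We write $\log$ for the base-2 logarithm, $[K]=\{1,\dots,K\}$, $x^+=\max(x,0)$ and $\mathcal H_K=\sum_{j=1}^K1/j$. A maximum over the empty set is $0$.

There are $M$ transmit antennas and $K$ users. At time $t$, user $k$ receives
$$
Y_k(t)=\sum_{i=1}^M P^{\alpha_{ki}/2}G_{ki}(t)X_i(t)+Z_k(t).
$$
The strengths $\alpha_{ki}\ge0$ are known to everyone. The noise is i.i.d. $\mathcal{CN}(0,1)$, and each antenna has average power at most $1$.

User $k$ wants a message $W_k$. The messages are uniform and independent. The codeword $X$ is an arbitrary function of $W=(W_1,\dots,W_K)$, so the antennas cooperate fully. The variables $G$, $W$ and $Z$ are independent. The users know $G$, while the transmitters know only its law.

Finite-precision CSIT is modelled by the bounded-density assumption of [2]. We need only the following form of it, with constants $f,\Delta\ge1$ that do not depend on $P$ or on the blocklength.

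> **(BD)** $\mathbb E|G_{ki}(t)|^2\le\Delta^2$. For each user, any $s$ of its coefficients $G_{ki}(t)$ with $\alpha_{ki}>0$ have a joint density at most $f^s$, conditionally on its other coefficients.

For example, i.i.d. Rayleigh fading satisfies (BD). Our upper bounds use nothing else. For achievability we assume, as usual, one of two conditions: the fading is i.i.d. in time, or its magnitudes are bounded above and, on links with $\alpha_{ki}>0$, bounded away from zero.

If $C_\Sigma(P)$ is the sum capacity, the **sum GDoF** is
$$
D(\alpha)=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
$$

The baseline is **treating interference as noise (TIN)**, which needs no joint encoding. Choose a set $S$ of users, distinct antennas $i(k)$ for $k\in S$, and exponents $p_k\ge0$. Antenna $i(k)$ sends a Gaussian codeword to user $k$ at power $P^{-p_k}$, and the other antennas are silent. This achieves
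$$
\sum_{k\in S}\Big(\alpha_{k,i(k)}-p_k-\max_{j\in S\setminus\{k\}}(\alpha_{k,i(j)}-p_j)^+\Big)^+. \tag{1}
$$
Let $T(\alpha)$ be the maximum of (1), and let $T_j(\alpha)$ be the maximum subject to $|S|\le j$.

A network is **topological** if every $\alpha_{ki}$ is $0$ or $1$. We then say that user $k$ *hears* antenna $i$ when $\alpha_{ki}=1$, and GDoF are ordinary degrees of freedom (DoF). Let $\nu$ be the largest number of mutually non-interfering links, that is, the size of a maximum induced matching in the hearing graph. This is the sum DoF of orthogonal access.

## 2. Previous work and new results

### Previous work

**General strengths.** Davoodi and Jafar introduced the aligned images method for converses under (BD) [2]. It gives the sum GDoF for two users [3], for symmetric networks [4], and for three users in the *SLS regime* [5]. That regime is defined by $M=K$ and
$$
\alpha_{kk}\ge\max(\alpha_{ki},\ \alpha_{jk},\ \alpha_{ki}+\alpha_{jk}-\alpha_{ji})\qquad(i,j\ne k). \tag{2}
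$$

For large asymmetric networks, Chan, Wang and Jafar [6] posed the extremal problem: by what factor can cooperation beat TIN? They proved that the worst-case factor is $\Theta(\log K)$ in the SLS regime, and that it is bounded in two smaller regimes. Joudeh and Caire [7] extended these results to the cellular versions of the same regimes. To my knowledge, no comparable upper bound was known for general strengths, or even for general topological networks.

**Topological networks.** Without cooperation, Maleki and Jafar [1] proved that orthogonal access is sum-DoF optimal in one-dimensional convex networks. Yi, Sun, Jafar and Gesbert [8] extended this to the DoF region of all chordal bipartite networks. With cooperation, Yi and Gesbert [9] gave general bounds on the symmetric DoF and determined it for three-cell, triangular and Wyner-type networks.

In the *locally connected network*, $M=K$ and antenna $i$ is heard by users $i,\dots,i+L$. Without cooperation, its asymptotic per-user DoF is $2/(L+2)$ [11]. El Gamal [10, 11] found that linear cooperation gives no gain for $L=1,2$. He left open whether cooperation helps for any larger $L$ [11, concluding remarks].

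**Coherence time.** Davoodi and Jafar [12] showed that coherence time affects DoF. Their examples have symmetric DoF $1/2$ under slow fading and $4/9$ under (BD).

### New results

The first two theorems solve the extremal problem for arbitrary strengths, including the leading constant.

**Theorem 1.** For every $K$, $M$ and $\alpha$,
$$
T(\alpha)\le D(\alpha)\le\sum_{j=1}^K\frac{T_j(\alpha)}j\le\mathcal H_K\,T(\alpha).
$$
For a topological network with at least one link, $T=\nu$ and
$$
\nu\le D\le\nu\Big(1+\ln\frac K\nu\Big). \tag{3}
$$

In general the baseline must be allowed to choose the antennas $i(k)$, since prescribed links could have strength zero. In the SLS regime the theorem also holds with the fixed choice $i(k)=k$ used in [6]. It therefore contains the logarithmic upper bound of [6].

**Theorem 2.** As $K\to\infty$,
$$
\sup_{\alpha\ne0}\frac{D(\alpha)}{T(\alpha)}=(1+o(1))\ln K.
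$$
The same holds if the supremum is restricted to topological networks with $M=K$.

For the locally connected network, let $\delta(L)$ be any limit point of $D/K$ as $K\to\infty$.

**Theorem 3.** Cooperation increases the per-user DoF of the locally connected network if and only if $L\ge3$. More precisely:

1. $\delta(1)=2/3$ and $\delta(2)=1/2$, even with nonlinear codes.
2. For $L\ge3$, $\displaystyle\delta(L)\ge\frac5{2L+6}>\frac2{L+2}$.
3. As $L\to\infty$, $\displaystyle(1-o(1))\frac{\log_2L}L\le\delta(L)\le\frac2{L+2}\Big(1+\ln\frac{L+2}2\Big)$.

The schemes in Theorem 3 are linear and work for every coherence time.

**Theorem 4.** For infinitely many $K$ there is a $K\times K$ topological network with both of the following properties.

- Under (BD), its sum DoF is $K^{o(1)}$, even with full cooperation.
- If the channel is instead constant over blocks of a suitable length $K^{o(1)}$, then sum DoF $K^{1-o(1)}$ is achievable without cooperation.

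### The method

Our converse resembles that of Maleki and Jafar [1]. They sweep through the network and charge the information met at each step to one link of a simple schedule. The same sweep produces both the schedule and the upper bound.

Our argument differs in two main ways. First, under cooperation, antennas can no longer be eliminated along with their messages. We show instead that every code has, for each user, a threshold above which that user effectively knows the antenna signals separately. Second, a general network has no left-to-right order, so we sweep in random order. Step $j$ is then charged to a $1/j$ share of a TIN schedule on the first $j$ users.

## 3. The sweep bound

For $\tau\in[0,\infty)^K$, $S\subset[K]$ and $k\notin S$, define
$$
g_k(\tau,S)=\max_i\Big(\alpha_{ki}-\tau_k-\max_{j\in S}(\alpha_{ji}-\tau_j)^+\Big)^+.
$$
Think of $\tau_j$ as a raised noise floor at user $j$. Then $g_k$ measures how much deeper user $k$ sees into some antenna than all the users in $S$ do.

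**Proposition 5.** Take any probability distribution on orderings of the users, and let $S_k$ be the set of users that precede $k$. Then
$$
D(\alpha)\le B:=\sup_\tau\ \mathbb E\sum_{k=1}^Kg_k(\tau,S_k).
$$
In fact, $C_\Sigma(P)\le B\log P+4K\log\log P+O(1)$.

### 3.1 Quantization

Fix $P>1$ and a code of length $n$ with error probability $\varepsilon$. Put
$$
\lambda=\tfrac12\log P,\qquad a_{ki}=\lfloor\lambda\alpha_{ki}\rfloor,\qquad A=\max_{k,i}a_{ki},\qquad b=\log(A+1).
$$
Thus $2^{a_{ki}}\le P^{\alpha_{ki}/2}<2^{a_{ki}+1}$. Let $\mathcal R=\{0,\dots,A\}^n$, and write $|r|=\sum_tr(t)$ for $r\in\mathcal R$.

Floors of complex numbers are taken in the real and imaginary parts separately. For integers $s'\le s$, the value $\lfloor2^sz\rfloor$ determines $\lfloor2^{s'}z\rfloor$.

For a codeword $x$ and $r\in\mathcal R$, define
$$
Q_k(x,r)=\Big(r,\ \big(\lfloor2^{a_{ki}-r(t)}x_i(t)\rfloor\big)_{(i,t):\,a_{ki}>r(t)}\Big).
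$$
A **threshold** is an $\mathcal R$-valued function $\sigma$ of $W$. Every threshold has $H(\sigma)\le nb$. We write $U_k(\sigma)=Q_k(X,\sigma)$, which is a function of $W$ and includes $\sigma$ itself.

The next two lemmas show that the information received by user $k$ is approximately the minimum of $H(U_k(\sigma))+2\mathbb E|\sigma|$ over thresholds. This is an entropy analogue of the rank conditions for randomly scaled matrices used for linear schemes in [13]. The pairwise estimate in Lemma 7 follows the aligned images idea [2].

**Lemma 6.** Let $c_1=\log(1+12M^2\Delta^2)$. For every threshold $\sigma$,
$$
I(W;Y_k\mid G)\le H(U_k(\sigma))+2\mathbb E|\sigma|+nc_1.
$$

*Proof.* Write $U=U_k(\sigma)$. If $a_{ki}>\sigma(t)$, set
$$
\hat X_i(t)=2^{\sigma(t)-a_{ki}}\lfloor2^{a_{ki}-\sigma(t)}X_i(t)\rfloor.
$$
Otherwise set $\hat X_i(t)=0$. Then $\hat X$ is a function of $U$.

The scaled error $E_i(t)=2^{-\sigma(t)}P^{\alpha_{ki}/2}(X_i(t)-\hat X_i(t))$ has modulus at most $2\sqrt2$ in the first case and at most $2|X_i(t)|$ in the second. Hence $|E_i(t)|^2\le8+4|X_i(t)|^2$. Put
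$$
V(t)=2^{-\sigma(t)}\Big(Y_k(t)-\sum_iP^{\alpha_{ki}/2}G_{ki}(t)\hat X_i(t)\Big)
=\sum_iG_{ki}(t)E_i(t)+2^{-\sigma(t)}Z_k(t).
$$
Cauchy–Schwarz, independence and the power constraint give $\frac1n\sum_t\mathbb E|V(t)|^2\le1+12M^2\Delta^2$. By the Gaussian maximum-entropy bound,
$$
h(Y_k\mid G,U)=h(V\mid G,U)+2\mathbb E|\sigma|\le n\log(\pi e)+nc_1+2\mathbb E|\sigma|.
$$
Finally, $I(W;Y_k\mid G)\le H(U)+h(Y_k\mid G,U)-h(Y_k\mid G,W)$, and the last entropy equals $n\log(\pi e)$. ∎

**Lemma 7.** Let $c_2=\log(8\pi e^2f\,9^M)$. For each $k$ there is a threshold $\theta_k$ such that
$$
I(W;Y_k\mid G,W_k)\ge H(U_k(\theta_k)\mid W_k)+2\mathbb E|\theta_k|-n(c_2+2b).
$$

*Proof.* We condition throughout on a value of $W_k$ and construct the threshold on that event. Averaging over the value then gives the lemma. Let $X'$ be an independent copy of $X$ under the conditional law, and let $I$ denote the conditional mutual information.

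*Step 1: reduction to pairs of codewords.* Define $d=d(x,x')\in\mathbb C^n$ by
$$
d(t)=\sum_iP^{\alpha_{ki}/2}G_{ki}(t)\big(x_i(t)-x_i'(t)\big).
$$
The formula for the Gaussian density gives
$$
I=-\mathbb E_{X,G,Z}\log\mathbb E_{X'}\exp\big(\|Z_k\|^2-\|Z_k+d(X,X')\|^2\big).
$$
Use $\|Z_k+d\|^2\ge\frac12\|d\|^2-\|Z_k\|^2$, and then Jensen's inequality in $G$. This yields
$$
I\ge-2n\log e-\mathbb E_X\log\mathbb E_{X'}\mathbb E_G\,e^{-\|d(X,X')\|^2/2}. \tag{4}
$$

*Step 2: one pair.* Fix $x,x'$. Let $\rho(t)$ be the least $s\in\{0,\dots,A\}$ such that
$$
|x_i(t)-x_i'(t)|\le2^{s-a_{ki}}\quad\text{for all }i\text{ with }a_{ki}>s.
$$
The value $s=A$ always qualifies.

If $\rho(t)\ge1$, the condition fails at $s=\rho(t)-1$. So there is an antenna $i_t$ with $a_{ki_t}\ge1$ such that $G_{ki_t}(t)$ appears in $d(t)$ with a multiplier of modulus greater than $2^{\rho(t)-1}$.

Condition on all the coefficients other than these selected ones. Bound the factors $e^{-|d(t)|^2/2}$ with $\rho(t)=0$ by $1$. Since $\int_{\mathbb C}e^{-|cz+c'|^2/2}\,dz=2\pi/|c|^2$, assumption (BD) gives
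$$
\mathbb E_G\,e^{-\|d(x,x')\|^2/2}\le(8\pi f)^n\,4^{-|\rho|}. \tag{5}
$$

*Step 3: choosing the threshold.* Call two possible values of $Q_k$ *adjacent* if they have the same $r$ and their corresponding real and imaginary parts all differ by at most $1$. By the definition of $\rho$, the values $Q_k(x,\rho)$ and $Q_k(x',\rho)$ are adjacent.

For a value $u$ with first component $r$, let
$$
N(u)=\Pr\big[Q_k(X',r)\text{ is adjacent to }u\big].
$$
Each value is adjacent to at most $9^{Mn}$ values, so $\sum_uN(u)\le2^{nb}9^{Mn}$.

Let $\theta(x)$ be an $r\in\mathcal R$ that maximizes $4^{-|r|}N(Q_k(x,r))$. Splitting according to the value of $\rho$ and using (5),
$$
\mathbb E_{X'}\mathbb E_G\,e^{-\|d(x,X')\|^2/2}
\le(8\pi f)^n\sum_{r\in\mathcal R}4^{-|r|}N(Q_k(x,r))
\le(8\pi f)^n\,2^{nb}\,4^{-|\theta(x)|}N\big(Q_k(x,\theta(x))\big).
$$
Put $\theta_k=\theta(X)$ and $U=U_k(\theta_k)$. Note that $N(U)>0$ almost surely. Now (4) becomes
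$$
I\ge2\mathbb E|\theta_k|+\mathbb E[-\log N(U)]-nb-n\log(8\pi e^2f).
$$
Gibbs' inequality gives
$$
H(U)\le\mathbb E[-\log N(U)]+\log\sum_uN(u)\le\mathbb E[-\log N(U)]+nb+Mn\log9.
$$
The last two displays prove the lemma. ∎

Fix these thresholds, and abbreviate $U_k=U_k(\theta_k)$. They depend on the code but not on any ordering of the users. Let $F_k=H(W_k\mid Y_k,G)$. By Fano's inequality, $F_k\le1+\varepsilon H(W_k)$.

**Lemma 8.** If a threshold $\sigma$ satisfies $\sigma(t)\ge\theta_k(t)$ for all $t$, then
$$
H(W_k,U_k\mid U_k(\sigma))\le2\mathbb E\big(|\sigma|-|\theta_k|\big)+n(c_1+c_2+3b)+F_k.
$$

*Proof.* We have $H(W_k)=I(W_k;Y_k\mid G)+F_k$. Add $H(U_k\mid W_k)$ to both sides, and apply Lemma 7 and then Lemma 6:
$$
\begin{aligned}
H(W_k,U_k)&\le I(W;Y_k\mid G)-2\mathbb E|\theta_k|+n(c_2+2b)+F_k\\
&\le H(U_k(\sigma))+2\mathbb E\big(|\sigma|-|\theta_k|\big)+n(c_1+c_2+2b)+F_k.
\end{aligned}
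$$
Because $\sigma\ge\theta_k$, the pair $(U_k,\sigma)$ determines $U_k(\sigma)$. Hence $H(W_k,U_k,U_k(\sigma))\le H(W_k,U_k)+nb$. Subtracting $H(U_k(\sigma))$ finishes the proof. ∎

### 3.2 Proof of Proposition 5

Fix an ordering and a user $k$. Define
$$
m_i(t)=\max_{j\in S_k}\big(a_{ji}-\theta_j(t)\big)^+,\qquad
\sigma(t)=\max\Big(\theta_k(t),\ \max_i\big(a_{ki}-m_i(t)\big)\Big).
$$
Then $\sigma$ is a threshold and $\sigma\ge\theta_k$.

If $a_{ki}>\sigma(t)$, then $0<a_{ki}-\sigma(t)\le m_i(t)$. So some $U_j$ with $j\in S_k$ records $X_i(t)$ at least as finely as $U_k(\sigma)$ does. Thus $\sigma$ and $(U_j)_{j\in S_k}$ together determine $U_k(\sigma)$. Since $H(\sigma)\le nb$, Lemma 8 gives
$$
H\big(W_k,U_k\mid(W_j,U_j)_{j\in S_k}\big)\le2\mathbb E\big(|\sigma|-|\theta_k|\big)+n(c_1+c_2+4b)+F_k. \tag{6}
$$

Let $\tau(t)=(\theta_1(t),\dots,\theta_K(t))/\lambda$. From $\lambda\alpha_{ji}-1<a_{ji}\le\lambda\alpha_{ji}$ we get
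$$
\sigma(t)-\theta_k(t)=\max_i\big(a_{ki}-\theta_k(t)-m_i(t)\big)^+\le\lambda\,g_k(\tau(t),S_k)+1.
$$

Now sum (6) over $k$. By the chain rule, the left sides add up to $H(W)$. Then average over the ordering, chosen independently of $W$. Since $\tau(t)$ does not depend on the ordering, the average of $\sum_kg_k(\tau(t),S_k)$ is at most $B$ for each $t$ and each value of $W$. Therefore
$$
(1-\varepsilon)H(W)\le nB\log P+nK(c_1+c_2+4b+2)+K.
$$
Divide by $n$, and let $n\to\infty$ and $\varepsilon\to0$. As $b\le\log\log P+O(1)$, the proposition follows. ∎

## 4. Proof of Theorem 1

The next lemma turns the terms of the converse into a schedule.

**Lemma 9.** For every $\tau$ and $S$,
$$
\sum_{k\in S}g_k(\tau,S\setminus\{k\})\le T_{|S|}(\alpha).
$$

*Proof.* Schedule the users $k\in S$ whose term is positive. For each of them, let $i(k)$ attain the maximum in $g_k$, and put
$$
p_k=\max_{j\in S\setminus\{k\}}(\alpha_{j,i(k)}-\tau_j)^+.
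$$
Positivity of the term implies that $k$ is the unique maximizer of $\alpha_{j,i(k)}-\tau_j$ over $j\in S$. So the antennas $i(k)$ are distinct.

For distinct scheduled users $j$ and $k$, the definition of $p_j$ gives $\alpha_{k,i(j)}-p_j\le\tau_k$. The interference exponent of user $k$ in (1) is therefore at most $\tau_k$. So user $k$ achieves at least
$$
\alpha_{k,i(k)}-p_k-\tau_k=g_k(\tau,S\setminus\{k\}).\qquad∎
$$

Apply Proposition 5 with a uniformly random ordering. Given the set $S$ of the first $j$ users, the $j$-th user is uniform in $S$. By Lemma 9, its expected contribution is at most $T_j/j$. Hence
$$
D\le\sum_{j=1}^K\frac{T_j}j\le\mathcal H_KT.
$$
The inequality $T\le D$ holds because (1) is achievable.

**Topological networks.** Clearly $T\ge\nu$. For the reverse inequality, consider a user $k$ with a positive term in (1). That term is the length of the set of $\xi\in(p_k,1)$ such that $\xi<p_j$ for every other scheduled antenna $i(j)$ heard by $k$.

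Fix $\xi$, and suppose the sets of two users $j$ and $k$ both contain it. Then $k$ cannot hear $i(j)$, since that would give $\xi<p_j<\xi$. So the users whose sets contain $\xi$ form an induced matching with their antennas. Integrating over $\xi$ gives $T_j\le\min(j,\nu)$. Thus $T=\nu$, and
$$
D\le\nu+\nu\sum_{j=\nu+1}^K\frac1j\le\nu\Big(1+\ln\frac K\nu\Big).\qquad∎
$$

**The SLS regime.** Under (2), Lemma 9 may always take $i(k)=k$. To see this, write $\mu_i=\max_{j\in S\setminus\{k\}}(\alpha_{ji}-\tau_j)^+$. We need $\alpha_{ki}-\mu_i\le\alpha_{kk}-\mu_k$ for $i\ne k$.

If $\mu_k=0$, this follows from $\alpha_{ki}\le\alpha_{kk}$. Otherwise $\mu_k=\alpha_{jk}-\tau_j$ for some $j\in S\setminus\{k\}$, and (2) gives
$$
\mu_k-\mu_i\le\alpha_{jk}-\alpha_{ji}\le\alpha_{kk}-\alpha_{ki}.
$$

## 5. Proof of Theorem 2

Theorem 1 gives the upper bound. We construct topological networks that match it.

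The schemes here and in Section 6 use repetition and successive cancellation. A *slot* is a long block of channel uses. A *symbol* is an independent Gaussian codeword of rate $\log P-O(1)$ that fills one slot. A user can decode a symbol from a slot if it hears that symbol there and already knows every other symbol it hears there. Links of strength $0$ add only noise of bounded power.

If every symbol is decoded by some user, we assign it to the message of one such user. Then
$$
D\ge\frac{\text{number of symbols}}{\text{number of slots}}. \tag{7}
$$

**The network.** Fix $m\ge8$ and $\ell\ge1$. Let $\Pi$ be the set of all $r=m!$ linear orders on $[m]$, and put $N=mr$. The users are the pairs
$$
(g,y)\in[N]^\Pi\times[m]^\ell.
$$
We call $g$ the user's *block* and $y$ its *word*. Each $\pi\in\Pi$ orders words lexicographically, and we denote this order by $\le_\pi$.

There is an antenna $(\pi,h,v)$ for each $\pi\in\Pi$, $h\in[N]$ and $v\in[m]^\ell$. User $(g,y)$ hears it if $g_\pi<h$, or if $g_\pi=h$ and $y\le_\pi v$.

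There are $N^rm^\ell$ users and $rNm^\ell\le N^rm^\ell$ antennas. Antennas with the same $\pi$ have nested audiences, so an induced matching uses at most one of them. Hence $T=\nu\le r$.

**Rounds.** A *round* is a triple $(g,\pi,x)$ consisting of a block, an order and a word. It contains one *transmission* for each $j\in[\ell]$ and each digit $c>_\pi x_j$. This transmission uses the antenna $(\pi,g_\pi,v)$, where $v$ is the $\pi$-largest word beginning with $x_1\cdots x_{j-1}c$. Different transmissions in a round use different antennas.

The *target* of the transmission is $c$. Its *type* is $(g,w,C)$, where
$$
w=x_1\cdots x_{j-1},\qquad C=\{c':x_j\le_\pi c'\le_\pi c\}.
$$
The *support* of this type is the set of users in block $g$ whose word begins with $wc'$ for some $c'\in C$. It has size $|C|\,m^{\ell-j}$, and $|C|\ge2$.

**Symbols.** Fix a type $(g,w,C)$ and a digit $c\in C$. Over all rounds, the number of transmissions with this type and target is $m^{\ell-j}$ times the number of orders in which $C$ is an interval with largest element $c$. By symmetry, this number does not depend on $c$.

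We can therefore partition the transmissions of each type into groups of size $|C|$, each containing every target once. All transmissions in a group carry the same symbol, and different groups carry different symbols. The support of a symbol is the support of its type.

**Slots.** There is one slot for each $(z,x)\in[N+1]^\Pi\times[m]^\ell$. Let $e_\pi$ be the unit vector in coordinate $\pi$. The slot $(z,x)$ runs the round $(z-e_\pi,\pi,x)$ for every $\pi$ such that $z-e_\pi$ is a block. Every round is run exactly once.

If $\pi'\ne\pi$, the block $z-e_\pi$ has $\pi'$-coordinate $z_{\pi'}$, while the antennas of the $\pi'$-round have $h=z_{\pi'}-1$. So users in the block of one round hear nothing from the other rounds in that slot.

**Decoding.** We claim that each user decodes every symbol whose support contains it. We use induction on decreasing support size.

Take a symbol of type $(g,w,C)$ and a user in its support, whose word begins with $wc$. Consider the transmission of this symbol that has target $c$. Say it has index $(j,c)$ in the round $(g,\pi,x)$. Every other transmission $(j',c')$ in that round falls into one of four cases.

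- If $j'>j$, the user does not hear it, because $c>_\pi x_j$.
- If $j'=j$ and $c'<_\pi c$, the user does not hear it.
- If $j'=j$ and $c'>_\pi c$, its support contains the user and is strictly larger.
- If $j'<j$, its support contains the user, whose word begins with $x_1\cdots x_{j'}$. The support has size at least $2m^{\ell-j'}>|C|\,m^{\ell-j}$.

By induction, the user knows all the other symbols it hears in this slot. This proves the claim.

**Counting.** Each transmission accounts for $1/|C|$ of a symbol. Fix $g$, $\pi$ and $j$, and let $x$ be uniform. The number $q$ of digits that are $\ge_\pi x_j$ is uniform on $[m]$, and the transmissions at position $j$ have $|C|=2,\dots,q$. On average they account for
$$
\frac1m\sum_{q=1}^m(\mathcal H_q-1)\ge\frac{\ln m!}m-1\ge\ln m-2
$$
symbols. There are $rN^rm^\ell$ rounds and $(N+1)^rm^\ell$ slots. By (7) and $T\le r$,
$$
\frac DT\ge\Big(\frac N{N+1}\Big)^r\ell\,(\ln m-2)\ge\Big(1-\frac1m\Big)\ell\,(\ln m-2).
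$$

Given a large $K$, take the largest $\ell$ with $N^rm^\ell\le K$. Add isolated users and antennas to obtain a $K\times K$ network. For fixed $m$ we have $\ell=\ln K/\ln m-O_m(1)$, so
$$
\liminf_{K\to\infty}\frac{\sup D/T}{\ln K}\ge\Big(1-\frac1m\Big)\Big(1-\frac2{\ln m}\Big).
$$
Letting $m\to\infty$ completes the proof. ∎

## 6. Proof of Theorem 3

User $k$ hears the antennas in $\{k-L,\dots,k\}\cap[K]$. The schemes below are periodic. We discard the incomplete periods at the two ends, which does not affect $\delta(L)$.

For orthogonal access, serve users $0$ and $1$ from antennas $-L$ and $1$, and repeat with period $L+2$. This gives $\delta(L)\ge2/(L+2)$.

### 6.1 Upper bounds

We use the following observation.

> $(*)$ If $j<k<j'$ and $j'-j\le L+1$, then every antenna heard by $k$ is heard by $j$ or by $j'$.

So an induced matching contains at most two of any $L+2$ consecutive users. Hence $\nu/K\to2/(L+2)$, and (3) gives the upper bound in part 3.

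For part 1 we specialize Proposition 5. Given an ordering and a set $V$ of users, call $k\in V$ *uncovered* if it hears an antenna that no earlier member of $V$ hears. In a topological network, $g_k(\tau,S_k)$ is the length of the set of $\xi\in[0,1)$ for which $k$ is an uncovered member of $V_\xi=\{j:\tau_j\le\xi\}$. Therefore
$$
D\le\max_{V\subseteq[K]}\ \sum_{k\in V}\Pr[k\text{ is uncovered in }V]. \tag{8}
$$
Call this probability the *cost* of $k$. Split $V$ into maximal runs of consecutive users, separated by gaps.

**The case $L=1$.** Use a uniformly random ordering. By $(*)$, an interior user of a run is covered when both its neighbours precede it, so it costs at most $2/3$. A run of length $s\ge2$ thus costs at most $2+\frac23(s-2)=\frac23(s+1)$. The bound $\frac23(s+1)$ also holds for $s=1$. Summing over runs gives $D\le\frac23(K+1)$.

**The case $L=2$.** Toss a fair coin to decide whether the even or the odd users come first. Order each class uniformly at random. We bound the amount by which each cost exceeds $1/2$, and charge this excess to adjacent gaps.

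- An interior user of a run is covered whenever its class comes second. It has no excess.
- A run of length one has excess at most $1/2$. Charge $1/4$ to the gap on each side.
- Let $k$ be the left end of a longer run. Charge its excess, which is at most $1/2$, to the gap on its left. If that gap has length one, then $k-2$ and $k+1$ lie in $V$. Both precede $k$ with probability $1/4$, so by $(*)$ the excess is then at most $1/4$. Right ends are symmetric.

A gap of length one receives at most $1/2$, and a longer gap receives at most $1$. So every gap receives at most half its length. Adding two empty positions at each end of the network, we obtain $D\le(K+4)/2$. This proves part 1.

### 6.2 Five symbols in two slots

Repeat the following pattern with period $L+3$, using fresh symbols in each period.

| Slot | Transmissions | What the relevant users hear |
|---|---|---|
| 1 | Antennas $1-L,\ 2-L,\ 3$ send $v,\ u,\ z$ | User 1: $u,v$. User 2: $u$. User 3: $z$. |
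| 2 | Antennas $-L,\ 1,\ 2$ send $y,\ u,\ w$ | User 0: $y$. User 1: $u$. User 2: $u,w$. |

The nearest active antennas from other periods are $-L$ and $4$ in slot 1, and $-L-1$ and $3$ in slot 2. The users listed for each slot do not hear them.

Users 0 and 3 decode $y$ and $z$. Users 1 and 2 each decode $u$ in one slot and cancel it in the other, obtaining $v$ and $w$ respectively. This use of a repeated symbol is borrowed from networks with alternating connectivity [14].

Thus $\delta(L)\ge5/(2(L+3))$. This exceeds $2/(L+2)$ exactly when $L>2$, which proves part 2.

### 6.3 A logarithmic gain

Choose integers $m\le L$ and $s=2^J<m$. Serve the cluster of users $[0,m)$, and repeat with period $L+m$. Among the served users:

- antenna $e-1-L$ is heard exactly by the prefix $[0,e)$, for $1\le e\le m$;
- antenna $x$ is heard exactly by the suffix $[x,m)$, for $0\le x<m$.

In particular, different clusters do not interact.

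Create a symbol $u_I$ for each integer interval $I\subseteq[0,m)$ whose length is one of $2,4,\dots,2^J$. There are at least $J(m-s)$ symbols.

Use one slot for each integer $y$ with $-s<y<m+s$. In slot $y$, send the following symbols for $j=1,\dots,J$, whenever they exist:

- the symbol of $[y-s,\ y-s+2^j)$, from the antenna whose prefix ends where this interval ends;
- the symbol of $[y+s-2^j,\ y+s)$, from the antenna whose suffix begins where this interval begins.

The first kind is heard only by served users below $y$, and the second only by those at or above $y$.

We claim that every user $k\in I$ decodes $u_I$, by induction on decreasing length. Let $I=[x,x+2^j)$. If $k$ lies in the right half of $I$, use slot $y=x+s$. There $k$ hears $u_I$, and otherwise only symbols of longer intervals that start at $x$. These intervals contain $k$, so their symbols are already known. If $k$ lies in the left half of $I$, use slot $y=x+2^j-s$ in the same way.

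By (7),
$$
\delta(L)\ge\frac{J(m-s)}{(m+2s)(L+m)}.
$$
Take $m=\lfloor L/\log L\rfloor$, and let $s$ be the largest power of two not exceeding $m/\log L$. Then $J=\log L-O(\log\log L)$, $s=o(m)$ and $m=o(L)$. This proves the lower bound in part 3. ∎

## 7. Proof of Theorem 4

We combine (3) with the Frankl–Wilson set system [15]. The idea of comparing ranks over two fields was brought to index coding by Lubetzky and Stav [16].

Let $p$ be a prime. Index both users and antennas by the subsets of $[p^3]$ of size $p^2-1$. User $E$ hears antenna $F$ if and only if $|E\cap F|\equiv-1\pmod p$. In particular, each user hears its own antenna. Put $d=p^{3p}$. Since
$$
K=\binom{p^3}{p^2-1}\ge p^{p^2-1},
$$
we have $d=K^{o(1)}$ as $p\to\infty$.

We use the identity
$$
\binom{|E\cap F|}j=\sum_{|I|=j}\mathbf 1[I\subseteq E]\,\mathbf 1[I\subseteq F].
$$
It shows that the matrix with these entries has rank at most $\binom{p^3}j$ over any field.

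**Under (BD).** By Lucas' theorem, the hearing matrix is congruent modulo $p$ to the matrix $\binom{|E\cap F|}{p-1}$. So its rank over $\mathbb F_p$ is at most $d$. An induced matching gives an identity submatrix, and hence $\nu\le d$. Theorem 1 now gives $D\le d\,\mathcal H_K=K^{o(1)}$.

**With coherence time $d$.** Let $\phi(z)=\prod_{j=1}^{p-1}(z-jp+1)$. This polynomial is a real linear combination of $\binom z0,\dots,\binom z{p-1}$. So the matrix $\phi(|E\cap F|)$ has real rank at most $\sum_{j<p}\binom{p^3}j\le d$. Write
$$
\phi(|E\cap F|)=\langle u_E,v_F\rangle,\qquad u_E,v_F\in\mathbb R^d.
$$
The diagonal entries equal $\phi(p^2-1)\ne0$. If $E$ hears $F\ne E$, then $|E\cap F|$ is a root of $\phi$.

In each coherence block, antenna $F$ sends one scalar for user $F$ along the vector $v_F$, scaled to meet the power constraint. User $E$ projects its received block onto $u_E$. The channel is constant over the block, so the projection removes every interferer that $E$ hears and keeps the desired signal. Each user obtains $1/d$ DoF, for a total of $K/d=K^{1-o(1)}$. ∎

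## 8. What remains open

Theorems 1 and 2 determine the worst-case gain in sum GDoF. They do not give the exact GDoF of each network, and they do not address weighted sums. For locally connected networks, the leading constant of $L\,\delta(L)/\ln L$ lies between $1/\ln2$ and $2$, and I have not determined it. All the converses here assume (BD). Theorem 4 shows that Theorem 1 fails badly if that assumption is replaced by slow fading.

## References

1. H. Maleki and S. A. Jafar, *Optimality of orthogonal access for one-dimensional convex cellular networks*, arXiv:1305.2173.
2. A. G. Davoodi and S. A. Jafar, *Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT*, IEEE Trans. Inf. Theory, 2016.
3. A. G. Davoodi and S. A. Jafar, *Transmitter cooperation under finite precision CSIT: A GDoF perspective*, IEEE Trans. Inf. Theory, 2017.
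4. A. G. Davoodi, B. Yuan and S. A. Jafar, *GDoF region of the MISO BC: Bridging the gap between finite precision and perfect CSIT*, IEEE Trans. Inf. Theory, 2018.
5. A. G. Davoodi and S. A. Jafar, *Optimality of simple layered superposition coding in the 3 user MISO BC with finite precision CSIT*, arXiv:1801.07419.
6. Y.-C. Chan, J. Wang and S. A. Jafar, *Towards an extremal network theory – Robust GDoF gain of transmitter cooperation over TIN*, arXiv:1901.09885.
7. H. Joudeh and G. Caire, *Cellular networks with finite precision CSIT: GDoF optimality of multi-cell TIN and extremal gains of multi-cell cooperation*, arXiv:2008.08945.
8. X. Yi, H. Sun, S. A. Jafar and D. Gesbert, *TDMA is optimal for all-unicast DoF region of TIM if and only if topology is chordal bipartite*, arXiv:1501.07870.
9. X. Yi and D. Gesbert, *Topological interference management with transmitter cooperation*, arXiv:1412.0823.
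10. A. El Gamal, *Cloud-based topological interference management: A case with no cooperative transmission gain*, arXiv:1605.05037.
11. A. El Gamal, *Topological interference management: Linear cooperation is not useful for Wyner's networks*, arXiv:1611.01278.
12. A. G. Davoodi and S. A. Jafar, *Network coherence time matters – Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR*, arXiv:1705.02775.
13. N. Naderializadeh, A. El Gamal and A. S. Avestimehr, *When does an ensemble of matrices with randomly scaled rows lose rank?*, arXiv:1501.07544.
14. H. Sun, C. Geng and S. A. Jafar, *Topological interference management with alternating connectivity*, Proc. IEEE ISIT, 2013.
15. P. Frankl and R. M. Wilson, *Intersection theorems with geometric consequences*, Combinatorica, 1981.
16. E. Lubetzky and U. Stav, *Nonlinear index coding outperforming the linear optimum*, IEEE Trans. Inf. Theory, 2009.
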